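\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Sharp coherence threshold for stable high-charge optical vortices
in self-focusing saturable media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a uniform medium with the local self-focusing
nonlinearity $I/(1+I)$ supports spectrally stable ring vortex solitons
of every sufficiently large mean charge $m$. The solitons are partially
incoherent, with a parabolic spectrum of angular momenta of rms width
$\Delta l$. We find their stability threshold in closed form in the
limit of large $m$, and prove instability below it and stability in an
interval above it. For strong saturation the threshold tends to
$\Delta l=m$.
\end{abstract}

\maketitle

A light beam with a helical phase can trap itself in a self-focusing
medium and form a bright ring that carries angular momentum. If the
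light is coherent and the response is local, azimuthal perturbations
break this {\em vortex soliton} into fragments~\cite{firth,malomed}.
Saturation of the nonlinearity is not enough to prevent this. Pego and
Warchall found no stable coherent vortex in the standard saturable
model~\cite{pego}, and recent studies of other saturating media report
the same breakup~\cite{recent}. For power-law media, Mizumachi proved
that coherent rings of large charge are unstable~\cite{mizumachi}.

Stable rings are known in media with a competing defocusing
nonlinearity, a trapping potential~\cite{malomed,pego}, or a nonlocal
response~\cite{nonlocal}. In a uniform, local and purely self-focusing
medium one has to change the light instead. A weak vortex guided by a
fundamental soliton is stable~\cite{yang}, and numerical studies show
stabilization by a strong guided mode or by a counter-rotating
component~\cite{vector}. Jeng {\em et al.}~\cite{jeng} observed that
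spatial incoherence suppresses the breakup of vortices with $m=1$ and
$2$, and suggested that the effect extends to higher charges. However,
they obtained no double-charge soliton, and their simulated
double-charge beams eventually decayed. Motzek {\em et
al.}~\cite{motzek} then computed a three-mode soliton of mean charge
one. To our knowledge, no ring vortex soliton has been proved stable in
such a medium, and no formula for the coherence threshold is known.
{\em Can incoherence remove the instability of a high-charge vortex
completely, and how much of it is needed?}

In this Letter we answer both questions in the model of
Ref.~\cite{jeng}, for all sufficiently large charges. We construct a
family of exactly stationary rings and determine {\em a sharp threshold
of incoherence} for it. Below the threshold there is a growing
perturbation. In an interval above it there is none, of any azimuthal
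order.

Several of our tools come from earlier work. We use the modal
description of incoherent solitons~\cite{mitchell}, and we build a large
ring from a one-dimensional soliton by a Lyapunov--Schmidt reduction, as
was done for a single field in Refs.~\cite{amn,mizumachi}. The idea that
incoherence along a soliton stripe stabilizes it is due to Anastassiou
{\em et al.}~\cite{stripe}, and the analogy between incoherent
stabilization and Landau damping appears in Ref.~\cite{hall}. Our
positivity criterion is a version of the energy arguments known for
mean-field equations~\cite{energy}, supplemented by a Krein-signature
count~\cite{kks}.

We begin with the precise statement. Mutually incoherent components
$E_l$ propagate according to
\begin{equation}
i\partial_zE_l+\nabla^2E_l+f(I)E_l=0,\qquad I=\sum_l|E_l|^2,\qquad
f(I)=\frac{I}{1+I},
\label{nls}
\end{equation}
where $\nabla^2$ acts in the transverse plane $(r,\theta)$. We look for
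solitons with finitely many components,
\begin{equation}
E_l=(P_l/r)^{1/2}\,u_l(r)\,e^{il\theta-i\varepsilon_lz},\qquad
\int_0^\infty u_l^2\,dr=1 .
\label{modes}
\end{equation}
As in Ref.~\cite{motzek}, the {\em charge} $m$ is the angular momentum
per photon, that is, the mean of $l$ with the weights $P_l$. The
standard deviation $\Delta l$ measures the incoherence. We call the
soliton {\em spectrally stable} if the frequency spectrum of
Eq.~(\ref{nls}), linearized about it in $L^2$, is real.

The result is expressed through the even one-dimensional soliton
$\psi(x)>0$ of peak intensity $I_0$. It satisfies
\[
h\psi=0,\qquad h=-\partial_x^2+\mu-V_0,\qquad V_0=f(\psi^2),\qquad
\mu=1-\frac{\ln(1+I_0)}{I_0}.
\]
Let $g>0$ be the distance from $0$ to the rest of the spectrum of $h$,
and put
\begin{equation}
n=\int\psi^2dx,\qquad \kappa=\frac1n\int\psi'^2dx,\qquad
\gamma=\frac{d\ln(n\kappa)}{d\ln n},\qquad
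s_c=\sqrt{\frac{3(1+\gamma)}{5-3\gamma}} .
\label{sc}
\end{equation}

\medskip\noindent
{\bf Theorem.} {\em Fix $I_0$ such that $\mu>10\kappa$ and $\gamma<5/3$,
and fix $s>0$. Statements (i)--(iii) hold for every integer
$m\ge m_0(I_0,s)$.

(i) There is a soliton (\ref{modes}) of charge exactly $m$. As
$m\to\infty$, its powers $P_l$ are proportional to
$[1-(l-m)^2/(5s^2m^2)]_++o(1)$, and $\Delta l/m\to s$. Its intensity is
$\psi^2(r-R)+o(1)$ uniformly in $r$, where
$R/m\to[(1+s^2)/\kappa]^{1/2}$, and $I(0)$ is exponentially small in
$m$.

(ii) If $s>s_c$ and $5\kappa s^2/(1+s^2)<g$, this soliton is spectrally
stable.

(iii) If $s<s_c$, it is unstable to a perturbation of azimuthal order
two, whose growth rate is asymptotic to a positive multiple of $1/m$.

(iv) As $I_0\to\infty$, we have $\mu/\kappa\to\infty$, $\gamma\to1/3$,
$s_c\to1$, and $\liminf g/\kappa\ge3$. Hence each $s$ with
$1<s<\sqrt{3/2}$ satisfies all the conditions for stability once $I_0$
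is large enough.}
\medskip

Throughout the proof we write $\phi=\psi/\sqrt n$, $\mu_n=d\mu/dn$, and
\[
k_0=\sqrt{\frac{\kappa}{1+s^2}},\quad \sigma=sk_0,\quad
a=\sqrt5\,\sigma,\quad c=\frac{3n}{4a^3},\quad \chi=2ac,\quad
G(p)=c\,(a^2-p^2)_+ .
\]
Thus $\int G\,dp=n$, $\int p^2G\,dp=n\sigma^2$, and
$k_0^2+\sigma^2=\kappa$. We show below that $n\mu_n=2\gamma\kappa$, so
that
\begin{equation}
\delta\equiv\frac n\chi-n\mu_n-2k_0^2
=\frac{2k_0^2}{3}\left[(5-3\gamma)s^2-3(1+\gamma)\right]
\label{delta}
\end{equation}
has the sign of $s-s_c$.

The threshold has a mechanical interpretation, which the proof does not
use. A large ring behaves as a closed string along which light flows
with the speed $2k_0$. Its tension $2n\kappa$ balances the momentum flux
$2n(k_0^2+\sigma^2)$. Incoherence supplies a pressure that turns the
neck instability into sound, of squared speed $2(n/\chi-n\mu_n)$ in the
static limit. The inequality $\delta>0$ says that {\em the circulation
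is subsonic}.

We first establish (iv) and the other {\em properties of the
one-dimensional soliton} that we need. Put $\Lambda=\ln(1+I_0)$,
$\psi=\sqrt{I_0}\,t$, and $F(I)=\int_0^If$. The first integral is
$\psi'^2=\mu\psi^2-F(\psi^2)=J$, where $J=\ln(1+I_0t^2)-\Lambda t^2$.
Therefore
\begin{equation}
n=2I_0^{3/2}\int_0^1t^2J^{-1/2}dt,\qquad
n\kappa=2I_0^{1/2}\int_0^1J^{1/2}dt .
\label{quad}
\end{equation}
Differentiating $n\kappa=2\int(\mu\psi^2-F)^{1/2}d\psi$ gives
$d(n\kappa)/d\mu=n/2$, which is $n\mu_n=2\gamma\kappa$. The first
integral and $\langle\psi,h\psi\rangle=0$ also give
\begin{equation}
\int\left[\psi^2f(\psi^2)-F(\psi^2)\right]dx=2n\kappa .
\label{virial}
\end{equation}

Let $\dot J=I_0\,\partial J/\partial I_0$. As functions of $t^2$, both
$\dot J$ and $J$ are concave and vanish at $0$ and $1$, and the ratio of
their second derivatives is $2/(1+I_0t^2)$. Hence $0<\dot J<2J$. The
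logarithmic derivatives of $n$ and $n\kappa$ with respect to $I_0$ are
$\frac32-\frac12\langle\dot J/J\rangle$ and
$\frac12+\frac12\langle\dot J/J\rangle$, where the averages are weighted
by the respective integrands in Eq.~(\ref{quad}). Since $\mu$ increases
with $I_0$, it follows that $\mu_n>0$ and $1/3<\gamma<3$. As
$I_0\to\infty$, we have $J/\Lambda\to1-t^2$ and $\dot J/J\to0$
pointwise, and concavity gives
$1\ge J/\Lambda\ge{\rm const}\cdot t^2(1-t^2)$. By dominated
convergence, $\gamma\to1/3$ and $\kappa/\epsilon\to1$, where
$\epsilon=1-\mu=\Lambda/I_0\to0$.

In the variable $X=\sqrt\epsilon\,x$ we have
$h/\epsilon=-\partial_X^2-1+(\epsilon+\Lambda t^2)^{-1}$. The last term
is positive, and it tends to infinity uniformly where $t\le1/\Lambda$.
For $t\ge1/\Lambda$ we have
$J/\Lambda\ge1-t^2+2\Lambda^{-1}\ln t\ge(1-o(1))(1-t^2)$, so this region
has the half-width
$\int_{1/\Lambda}^1(\Lambda/J)^{1/2}dt\le\pi/2+o(1)$. A deep square well
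of width $\pi$ has its second level near $4$. Comparison with it gives
$\liminf g/\epsilon\ge3$, and (iv) is proved.

Let $h^{-1}$ be the inverse of $h$ on $\phi^\perp$, extended by
$h^{-1}\phi=0$. For $w\in L^2$, put $y=h^{-1}(w\psi)$ and
$f'=f'(\psi^2)$, and define
\[
B[w]=\int\frac{|w|^2}{f'}dx-2\langle w\psi,h^{-1}w\psi\rangle
=\int\frac{|w-2f'\psi y|^2}{f'}dx+2\langle y,L_+y\rangle ,
\]
where $L_+=h-2f'\psi^2$. We use the same letter for a form and its
operator. The Vakhitov--Kolokolov lemma~\cite{vk} states that, if
$dn/d\mu>0$, the form of $L_+$ is nonnegative on $\psi^\perp$ and
vanishes there only on multiples of $\psi'$. Thus $B\ge0$, with kernel
spanned by $V_0'$. Since $B-1/f'$ is compact, $B$ is coercive on the
orthogonal complement of $V_0'$. Differentiating $V_0=f(n\phi^2)$ and
$h\phi=0$ with respect to $n$ gives $B\,\partial_nV_0=\phi^2$ and
$\langle\phi^2,\partial_nV_0\rangle=\mu_n$. The Cauchy--Schwarz
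inequality for $B$ then yields
\begin{equation}
|\langle\phi^2,w\rangle|^2\le\mu_nB[w] .
\label{cs}
\end{equation}

Next we describe {\em the modes of a large annular waveguide}. Since
$(k_0+a)^2+4ak_0=10\kappa-(3k_0-a)^2<\mu$, we can fix $a'>a$ and
$k_*>2a'$ such that
\begin{equation}
(k_0+a')^2+2k_0k_*<\mu .
\label{bound}
\end{equation}
Define the band ${\cal B}=\{l:|l-m|\le a'm/k_0\}$. Let $\bar k=m/R$
range over a small closed interval centered at $k_0$, and put $x=r-R$ and
$k_l=l/R$. For a continuous radial index profile $V$ that vanishes at
infinity, the restriction of $-\nabla^2-V$ to the charge $l$ is
\[
h_l=-\partial_r^2+(l^2-\tfrac14)/r^2-V .
\]
The following three facts hold uniformly for bounded $k_l$, as
$m\to\infty$ and $\sup|V-V_0(x)|\to0$.

(A) The two lowest min-max values of $h_l$ are at least
$\min(0,k_l^2-\mu)-o(1)$ and $\min(0,k_l^2-\mu+g)-o(1)$. To see this,
use a quadratic partition of unity at $|x|\sim\sqrt R$, whose
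localization error is $O(1/R)$. In the inner region
$h_l=h+k_l^2-\mu+o(1)$, and in the outer one $-\nabla^2-V\ge-o(1)$. For
$l\in{\cal B}$, a truncation of $\phi$ as trial function then shows that
the lowest eigenvalue is $\varepsilon_l=k_l^2-\mu+o(1)$. It is simple
and has a uniform gap above it. We denote its normalized positive
eigenfunction by $u_l$.

(B) For $l\in{\cal B}$, the amplitude $U_l=(R/r)^{1/2}u_l$ obeys
$|U_l|+|U_l'|\le Ce^{-\alpha|x|}$ with fixed $C,\alpha>0$. Indeed,
$V<|\varepsilon_l|/2$ when $|x|$ exceeds a constant. There the maximum
principle in the plane bounds $U_l$ by modified Bessel functions of
order zero, and interior estimates bound the gradient. The radial
equation then gives $U_l\to\phi$ and $U_l'\to\phi'$ uniformly.

(C) Apply uniformly bounded resolvents of $h_l$, or resolvents reduced
by the ground state, to a weakly convergent sequence in $L^2$. The
images are bounded in $L^2$ and in $H^2_{\rm loc}$. They therefore
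converge, weakly and locally uniformly, to the solution of the limiting
equation on the line, which is unique in every case used below.
Consequently these resolvents converge in operator norm when they stand
between two of the decaying factors in (B). For a source $vu_l$ with
bounded $v$, the comparison in (B) applies also to
$(R/r)^{1/2}(h_l-\varepsilon_l)^{-1}(vu_l)$, where the resolvent is
reduced. This function therefore converges uniformly.

We can now {\em construct the soliton}. Given $V$, choose $P_l\ge0$,
$l\in{\cal B}$, to minimize $\sum[\varepsilon_lP_l+P_l^2/(2c)]$ under
the constraints $\sum P_l=nR$ and $\sum lP_l=mnR$. With Lagrange
multipliers $\lambda$ and $\Omega$,
\begin{equation}
P_l=c\,(\lambda+\Omega l-\varepsilon_l)_+ .
\label{P}
\end{equation}
The vector $(P_l)$ is the Euclidean projection of $(-c\varepsilon_l)$ on
a convex set. It is thus $c$-Lipschitz in $(\varepsilon_l)$ in the
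mean-square norm, and it is unchanged when a constant is added to all
$\varepsilon_l$. Comparison with the exact parabola $k_l^2-\mu$ gives
$P_l=G(k_l-\bar k)+o(1)$ in mean square. Two well-separated occupied
indices at which this error is small determine $\lambda$ and $\Omega$.
Hence, uniformly on ${\cal B}$,
\begin{equation}
R\Omega=2\bar k+o(1),\qquad
\lambda+\Omega l-\varepsilon_l=a^2-(k_l-\bar k)^2+o(1).
\label{Omega}
\end{equation}

Let $I[V]=R^{-1}\sum P_lU_l^2$, continued as a constant to $r<0$. We
work in the space of bounded continuous functions of $x$ that vanish at
$+\infty$. By (B), $I[V_0]=\psi^2+o(1)$. When $V$ changes by $v$, every
$\varepsilon_l$ changes by $-\langle\phi^2,v\rangle+o(\|v\|_\infty)$, so
the $P_l$ change by only $o(\|v\|_\infty)$ in mean square. First-order
perturbation theory for $u_l$, integrated from $V$ to $V+v$, and (C)
give
\[
I[V+v]-I[V]=2\psi h^{-1}(v\psi)+o(\|v\|_\infty)
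\]
in the supremum norm. Consider the following system for $V$ and a real
number $\tau$:
\begin{equation}
V=f(I[V])+\tau V_0',\qquad \int(V-V_0)V_0'\,dx=0 .
\label{LS}
\end{equation}
Its limiting linearization is
$(v,\tau)\mapsto(f'Bv-\tau V_0',\int vV_0'dx)$. This map has Fredholm
index zero, because $f'B-1$ is compact. It is also injective. Indeed,
$f'Bv=\tau V_0'$ forces $v\in L^2$, and pairing with $V_0'/f'$ gives
$\tau=0$, so that $v$ is a multiple of $V_0'$. For large $m$, the
contraction principle therefore gives a solution of Eq.~(\ref{LS}) with
$V-V_0=o(1)$ and $\tau=o(1)$, depending continuously on $R$. By (B),
$V'$ decays exponentially in $|x|$ and tends to $V_0'$.

It remains to choose $R$ so that $\tau=0$. Let $\vartheta$ be a fixed
smooth function of $r/R$, equal to $0$ for $r<R/4$ and to $1$ for
$r>R/2$. From now on we omit errors caused by this cutoff, which are
exponentially small by (B). Differentiation of the radial equation gives
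\begin{equation}
(h_l-\varepsilon_l)\,y_l=(V'+b_l)\,u_l,\qquad y_l=\vartheta u_l',\qquad
b_l=\vartheta\,(2l^2-\tfrac12)/r^3 .
\label{shift}
\end{equation}
Pairing with $P_lu_l$ and summing, we find
$\int rIV'dr=-2n(\bar k^2+\sigma^2)+o(1)$. By Eq.~(\ref{virial}),
$\int rI\,\partial_rf(I)\,dr=-\int[If(I)-F(I)]\,dr=-2n\kappa+o(1)$. Thus
\[
\tau\int rIV_0''\,dr=2n(k_0^2-\bar k^2)+o(1).
\]
The integral on the left, divided by $R$, tends to
$-\int V_0'^2/f'\,dx<0$. So $\tau$ changes sign as $\bar k$ crosses its
interval, and it vanishes at some $\bar k=k_0+o(1)$. This proves (i). We
fix this value of $R$ and write $p=k_l-k_0$.

The beam has the structure expected of incoherent light behind a vortex
mask. By (B) and Eqs.~(\ref{P}) and (\ref{Omega}), its degree of
coherence between two points of the circle $r=R$ at an angular
separation $|\theta|\le\pi$ is
$e^{im\theta}n^{-1}\int G(p)\cos(pR\theta)\,dp+o(1)$. This is the
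helical phase multiplied by a real envelope.

We turn to {\em the linear stability problem}. The linearization of
Eq.~(\ref{nls}) is a bounded and relatively compact perturbation of a
self-adjoint operator, so its nonreal spectrum consists of eigenvalues
of finite multiplicity. By rotational symmetry and complex conjugation,
it suffices to replace $u_l$ in Eq.~(\ref{modes}) by
$u_l+X_l^+e^{iq\theta-i\omega z}+(X_l^-)^*e^{-iq\theta+i\omega^*z}$ with
an integer $q\ge0$. Then
\begin{equation}
T_l^\pm X_l^\pm=wu_l,\qquad
T_l^\pm=h_{l\pm q}-\varepsilon_l\mp\omega,\qquad
w=\frac{f'(I)}{r}\sum_lP_lu_l(X_l^++X_l^-),
\label{lin}
\end{equation}
where $w$ is the perturbation of the index. A nonreal $\omega$ is an
eigenvalue if and only if the operator of the form
\begin{equation}
D[w]=\frac1R\int\frac{|w|^2}{f'(I)}\,r\,dr
-\frac1R\sum_{l,\pm}P_l\langle wu_l,(T_l^\pm)^{-1}wu_l\rangle
\label{D}
\end{equation}
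has a nontrivial kernel. In norms, orthogonality conditions and limiting
forms we identify $w$ with $(r/R)^{1/2}w\in L^2(dx)$. We extend $D$ to
$x<-R$ as the identity, which does not change its kernel.

We measure the frequency from a reference value that depends on $q$:
\[
\nu=\omega-\omega_q,\qquad \omega_q=\Omega\min(q,q_*),\qquad
q_*=\lfloor k_*R\rfloor .
\]
For $q\le q_*$ this means passing to the frame that rotates with the
ring. The cap is needed because radiation of large angular momentum has
negative energy in that frame. Let $Q_j$ be the projection orthogonal to
$u_j$ if $j\in{\cal B}$, and the identity otherwise. Let $D_0$ be the
form (\ref{D}) with $(T_l^\pm)^{-1}$ replaced by
${\cal G}_l^\pm=Q_{l\pm q}(T_l^\pm)^{-1}$. The remaining terms $(l,+)$
and $(l+q,-)$ combine to give
\begin{equation}
D[w]=D_0[w]-\frac1R\sum_{l,\,l+q\in{\cal B}}
\frac{d_l\Delta_l}{\Delta_l-\nu}\,|\langle u_{l+q},wu_l\rangle|^2 ,
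\label{split}
\end{equation}
where $\Delta_l=\varepsilon_{l+q}-\varepsilon_l-\Omega q$ and
$d_l\Delta_l=P_l-P_{l+q}$. The sum is empty for $q\ge q_*$. By
Eq.~(\ref{P}) we can take $0\le d_l\le c$. For $q\ge1$ we take $d_l=c$
if both modes are occupied and $d_l=0$ if neither is. For $q=0$ we take
$d_l=0$.

Assume now the conditions of (ii), which read $\delta>0$ and $a^2<g$.
Let $l$ be occupied, $q\le q_*$ and $k=q/R$. At $\nu=0$, fact (A) and
the identity $k^2\pm2kp=(p\pm k)^2-p^2$ show that, on the range of
$Q_{l\pm q}$,
\begin{equation}
T_l^\pm\ge\min\left\{g-a^2,\ a'^2-a^2,\ \mu-(k_0+a)^2-2k_0k_*\right\}-o(1)>0 .
\label{Tpos}
\end{equation}
Since $s>s_c>1$, we have $k_*>k_0+a$, and so $q_*>|l|$. For $q\ge q_*$
the operators $T_l^\pm$ at $\nu=0$ therefore increase with $q$, and
Eq.~(\ref{Tpos}) remains valid. The spectral theorem now puts
Eq.~(\ref{split}) in the form
\begin{equation}
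D[w]=\frac1R\int\frac{|w|^2}{f'(I)}\,r\,dr
-\int\frac{\Delta\,dN[w]}{\Delta-\nu}
=S_q[w]-\nu\int\frac{dN[w]}{\Delta-\nu}.
\label{N}
\end{equation}
Here $N$ is a finite {\em positive} operator-valued measure on the real
$\Delta$ axis. The static form $S_q$ is obtained from Eq.~(\ref{split})
by setting $\nu=0$ in $D_0$ and replacing $\Delta_l/(\Delta_l-\nu)$ by
$1$.

Suppose that $w_i$ and $w_j$ are null vectors of $D$ at the frequencies
$\nu_i$ and $\nu_j$. Then $S_q[w_j,w_i]/\nu=\int dN[w_j,w_i]/(\Delta-\nu)$
for both $\nu=\nu_i$ and $\nu=\nu_j^*$. If $\nu_i\ne\nu_j^*$,
subtraction gives
\begin{equation}
S_q[w_j,w_i]=-\int\frac{\nu_j^*\nu_i\,dN[w_j,w_i]}
{(\Delta-\nu_j^*)(\Delta-\nu_i)} .
\label{gram}
\end{equation}
Taking $i=j$, we see that {\em there is no nonreal eigenvalue of order
$q$ if $S_q>0$}.

We shall show that, for large $m$, $S_q>0$ for all $q\ne1$ and $S_1>0$
on a subspace of codimension one. By the monotonicity just noted,
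$S_q\ge S_{q_*}$ for $q\ge q_*$. By compactness of $[0,k_*]$, it is then
enough to treat arbitrary sequences $m\to\infty$ along which $q/R$
converges in this interval.

Consider first {\em the short waves}, for which $q/R\to k>0$. The sums
become Riemann sums, and by (C) the form $S_q$ converges in norm to
\[
\bar S[w]=\int\frac{|w|^2}{f'}dx-\chi_k|\langle\phi^2,w\rangle|^2
-2\int G(p)\,\langle w\phi,Q(h+k^2+2kp)^{-1}w\phi\rangle\,dp ,
\]
where $Q$ projects on $\phi^\perp$ and
\[
\chi_k=\int\frac{G(p)-G(p+k)}{k^2+2kp}\,dp
=ac+\frac ck\Big(a^2-\frac{k^2}{4}\Big)\ln\Big|\frac{2a+k}{2a-k}\Big|
\le\chi .
\]
The inequality is clear for $k\ge2a$. For $k<2a$ it follows from
$(1-t^2)\,{\rm artanh}\,t\le t$. For each spectral value $e\ge g>a^2$ of
$h$ we also have
\[
\frac1n\int\frac{G(p)\,dp}{e+k^2+2kp}
\le\frac{2}{\pi a^2}\int_{-a}^a\frac{\sqrt{a^2-p^2}\,dp}{e+k^2+2kp}
=\frac{2}{e+k^2+\sqrt{(e+k^2)^2-4k^2a^2}}<\frac1e .
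\]
The first step holds because the even part of $(e+k^2+2kp)^{-1}$
increases with $|p|$, while the ratio of the parabolic to the
semicircular probability density decreases. The last step holds because
the square root exceeds $|e-k^2|$. Since $Q(w\phi)\ne0$ for nonzero
$w\in L^2$, these bounds and Eq.~(\ref{cs}) give
\[
\bar S[w]>B[w]-\chi|\langle\phi^2,w\rangle|^2\ge(1-\chi\mu_n)B[w]\ge0 .
\]
The operator $\bar S-1/f'$ is compact, so $\bar S$ is coercive. Hence
$S_q>0$ for large $m$.

For {\em the long waves}, $k=q/R\to0$, the limiting form vanishes on the
radial displacement $V_0'$, and we must expand to second order. We allow
$\nu=2k\zeta$ in two cases: either $\zeta=0$, and $D$ stands for $S_q$,
or $q=2$ and $\zeta$ lies in a compact subset of the upper half-plane.
The expansion does not use the conditions of (ii), since for small $k$
the operators ${\cal G}_l^\pm$ are uniformly bounded by (A). Put
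$\hat k=(q+1)/R$, and let $(\cdot,\cdot)$ denote the integral of a
product without complex conjugation.

We have $T_l^\pm=h_l-\varepsilon_l+A_l^\pm$ with
$A_l^\pm=(q^2\pm2lq)/r^2\mp\omega$. Equations (\ref{shift}) and
(\ref{Omega}) give, in $L^2$,
\begin{equation}
V'u_l=T_l^\pm y_l-\rho_l^\pm,\qquad
\rho_l^\pm=A_l^\pm y_l+b_lu_l
=\pm2k(p-\zeta)\phi'+\frac{2k_l^2}{R}\phi+o(\hat k).
\label{rho}
\end{equation}
The function $\vartheta u_l$ is an approximate eigenfunction of
$h_{l\pm q}$, with the eigenvalue $\varepsilon_l+(q^2\pm2lq)/R^2$ and a
residual $O(\hat k/R)$. By the gap in (A),
$\|u_{l\pm q}-u_l\|=O(\hat k/R)$ and $\Delta_l=2kp+o(\hat k)$. Since
$(u_l,y_l)$ is exponentially small, Eq.~(\ref{rho}) gives
\begin{equation}
(u_{l\pm q},y_l)=o(\hat k),\qquad
(u_{l\pm q},V'u_l)=-2k_l^2/R+o(\hat k).
\label{overlap}
\end{equation}
Dropping the indices, we have ${\cal G}V'u=Qy-{\cal G}\rho$ and
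$(V'u,{\cal G}V'u)=(Qy,V'u-\rho)+(\rho,{\cal G}\rho)$. By
Eqs.~(\ref{rho}) and (\ref{overlap}) the projection can be removed:
\begin{equation}
{\cal G}V'u=y-{\cal G}\rho+o(\hat k),\qquad
(V'u,{\cal G}V'u)=(y,V'u)-(y,\rho)+(\rho,{\cal G}\rho)+o(\hat k^2).
\label{GV}
\end{equation}

The leading terms cancel against the first term of Eq.~(\ref{D}),
because
\begin{equation}
\frac{rV'}{f'(I)}-2\sum_lP_lu_ly_l=rI'-\vartheta\,(rI)'=-\vartheta I
\label{cancel}
\end{equation}
up to a cutoff error. Moreover, $\int\vartheta IV'dr$ is exponentially
small, since $IV'=\partial_r[If(I)-F(I)]$. The other terms of
Eq.~(\ref{GV}) are
\begin{align*}
\sum_\pm(y_l,\rho_l^\pm)&=2q^2(y_l,r^{-2}y_l)+2(y_l,b_lu_l)
=2k^2\kappa+6k_l^2/R^2+o(\hat k^2),\\
\sum_\pm(\rho_l^\pm,{\cal G}_l^\pm\rho_l^\pm)
&=2k^2(p-\zeta)^2+o(\hat k^2),\\
\sum_\pm(vu_l,{\cal G}_l^\pm\rho_l^\pm)&=o(\hat k)\|v\|
\quad\text{for } v\in L^2 .
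\end{align*}
The first line uses an integration by parts. The second uses (C),
$h^{-1}\phi=0$, and $(\phi',h^{-1}\phi')=1/4$, which follows from
$h(x\phi)=-2\phi'$. In the third, the contributions of $\pm\phi'$
cancel. Summing over $l$ and writing $\eta=\langle\phi^2,v\rangle$, we
obtain
\[
D_0[V']=2n\Big[k^2(k_0^2-\zeta^2)+\frac{3\kappa}{R^2}\Big]+o(\hat k^2),
\qquad D_0[V',v]=-\frac{n\eta}{R}+o(\hat k)\|v\| ,
\]
and (C) gives $D_0[v]=B[v]+o(\|v\|^2)$.

Every $w$ has a unique decomposition $w=\beta RV'+v$ with
$v\perp V_0'$. Combining the last formulas with Eqs.~(\ref{split}) and
(\ref{overlap}), we arrive at
\begin{align}
D[w]={}&B[v]+2n\left[q^2(k_0^2-\zeta^2)+3\kappa\right]|\beta|^2
-2n\,{\rm Re}(\beta^*\eta)\nonumber\\
&-c\int_{-a}^a\left|\eta-2\beta(k_0+p)^2\right|^2\frac{p\,dp}{p-\zeta}
+o\left(\|v\|^2+(q+1)^2|\beta|^2\right),
\label{long}
\end{align}
where the integral is absent for $q=0$. In that case Eq.~(\ref{cs})
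shows that the leading form is coercive if $n\mu_n<6\kappa$. This is the
inequality $\gamma<3$, so $S_0>0$.

For $q\ge1$, define
\[
\xi=k_0+\zeta,\qquad Z(\zeta)=c\int_{-a}^a\frac{p\,dp}{p-\zeta},\qquad
Z(0)=\chi .
\]
The moments $c\int_{-a}^ap\,(k_0+p)^jdp$ equal $0$, $n/2$, $nk_0$ and
$3n\kappa/2$ for $j=0,1,2,3$. Polynomial division by $p-\zeta$ therefore
reduces the leading part of Eq.~(\ref{long}) to
\begin{equation}
\bar D=B[v]+2n\xi\left[2k_0(q^2-1)-(q^2+1)\xi\right]|\beta|^2
-Z\,(\eta^*-2\xi^2\beta^*)(\eta-2\xi^2\beta).
\label{Dbar}
\end{equation}
At $\zeta=0$ this is $K-\chi|\eta-2k_0^2\beta|^2$, where
$K=B[v]+2nk_0^2(q^2-3)|\beta|^2$. For $q\ge2$, Eq.~(\ref{cs}) and the
Cauchy--Schwarz inequality give
\[
\chi|\eta-2k_0^2\beta|^2
\le\chi\Big[\mu_n+\frac{2k_0^2}{n(q^2-3)}\Big]K
\le\Big(1-\frac{\chi\delta}{n}\Big)K .
\]
The form $K$ is bounded below by a positive multiple of
$\|v\|^2+(q+1)^2|\beta|^2$, uniformly in $q\ge2$. Hence $\delta>0$
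implies $S_q>0$ for all long waves with $q\ge2$.

For $q=1$, setting $\beta=0$ shows that $S_1>0$ on the orthogonal
complement of $V_0'$. The remaining direction is accounted for by {\em
the translation of the whole ring}. Translation solves Eq.~(\ref{lin})
with $\omega=0$, that is, with $\nu_0=-\Omega$, and
\[
w_0=V',\qquad X_l^\pm=(r/R)^{1/2}\left(U_l'\mp lU_l/r\right).
\]
The operators $T_l^\pm$ are invertible at this frequency, by the gap in
(A) and because $\varepsilon_l$ increases strictly with $l^2$. We have
$\|X_l^+\|^2-\|X_l^-\|^2=2lU_l(0)^2/R=0$, since $U_l(0)=0$ for $l\ne0$.
Thus $\partial_\nu D[w_0]=0$ at $\nu_0$. Together with $D[w_0]=0$, this
shows that Eq.~(\ref{gram}) holds also for $i=j=0$.

Suppose that $w_1$ is a null vector at a nonreal $\nu_1$. The right side
of Eq.~(\ref{gram}) is minus a Gram matrix, so $S_1\le0$ on the span of
$w_0$ and $w_1$. As $S_1>0$ on a subspace of codimension one, this span
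is one-dimensional, and we may take $w_1=w_0$. Equation (\ref{gram})
then gives
\[
0=S_1[w_1-w_0]=-\int\frac{\Delta^2|\nu_1-\nu_0|^2\,dN[w_0]}
{|\Delta-\nu_1|^2(\Delta-\nu_0)^2}.
\]
So $N[w_0]$ is concentrated at $\Delta=0$, and Eq.~(\ref{N}) gives
$D[w_0]>0$, a contradiction. All azimuthal orders are now covered, and
(ii) is proved.

Finally, we show that {\em the threshold is sharp}. Let $\delta<0$ and
$q=2$. For nonreal $\zeta$, a null vector of the form (\ref{Dbar}) must
be a multiple of $v=\partial_nV_0$, $\beta=-\xi/[n(6k_0-5\xi)]$.
Substitution shows that one exists exactly when
\begin{equation}
\frac{n}{Z(\zeta)}=n\mu_n+W(\zeta),\qquad
W(\zeta)=\frac{2(k_0+\zeta)^3}{k_0-5\zeta}.
\label{disp}
\end{equation}
This dispersion relation can be written as $\zeta H(\zeta)=\delta$,
where
\[
H=H_1+\frac85\zeta-\frac{32}{25}k_0+\frac{432\,k_0^2}{25\,(k_0-5\zeta)},
\qquad H_1=\frac{n/\chi-n/Z}{\zeta}-2\zeta .
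\]
Off the segment $[-a,a]$ we have $Z=c\int_{-a}^ap^2dp/(p^2-\zeta^2)\ne0$.
Inside it, $Z$ continues analytically from above, with
${\rm Im}\,Z=\pi c\zeta$ and $Z(0)=\chi$. At $\pm a$ it diverges
logarithmically, and at infinity $-n/Z=2\zeta^2+O(1)$. Hence $H_1$ is
continuous in the closed upper half-plane and vanishes at infinity. On
the real axis, ${\rm Im}\,H_1$ equals $\pi cn/|Z|^2$ for $|\zeta|<a$ and
zero elsewhere. By the maximum principle ${\rm Im}\,H_1\ge0$, so
$\Phi=\delta/H$ maps the upper half-plane into itself.

Suppose that $\Phi$ has no fixed point there. The Denjoy--Wolff
theorem~\cite{shapiro} then provides a boundary fixed point at which the
angular derivative is at most $1$. This point is neither $\infty$ nor
$k_0/5$, where $\Phi=0$. It is not any other point of $(-a,a)$, where
$\Phi$ is nonreal. It is not $\pm a$, where the logarithm makes the
angular derivative infinite. Nor does it satisfy $-k_0<\zeta<-a$,
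because there the left side of Eq.~(\ref{disp}) is negative and the
right side is positive.

At any remaining real fixed point, $\Phi'\le1$ is equivalent to
$\zeta(\zeta H)'\le0$. For $|\zeta|>a$ we have
$-n/Z=2/\langle(\zeta^2-p^2)^{-1}\rangle$, where the average is taken
with the probability density $2cp^2/n$ on $[-a,a]$. By the
Cauchy--Schwarz inequality, the derivative of this expression with
respect to $\zeta^2$ is at least $2$. Therefore
\[
\zeta(\zeta H)'\ge4\zeta^2+\zeta W'
=\frac{16\zeta\,(5\zeta^3-4k_0\zeta^2+k_0^2\zeta+k_0^3)}{(k_0-5\zeta)^2}.
\]
The right side is positive both for $\zeta>0$ and for $\zeta\le-k_0$,
which is a contradiction. Hence Eq.~(\ref{disp}) has a root $\zeta_0$
with ${\rm Im}\,\zeta_0>0$.

As operators on the pairs $(\beta,v)$, $D$ and $\bar D$ are analytic in
$\zeta$, and $D\to\bar D$ in norm uniformly near $\zeta_0$, by
Eq.~(\ref{long}). The family $\bar D$ is Fredholm of index zero, and it
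is invertible on every small circle around $\zeta_0$ but not at
$\zeta_0$. By the operator Rouch\'e theorem~\cite{gs}, a sufficiently
small analytic perturbation of such a family also has a nontrivial
kernel at some point inside the circle. The soliton therefore has the
nonreal eigenvalue $\omega=2\Omega+4[\zeta_0+o(1)]/R$. This proves (iii)
and completes the proof of the theorem.

The result has definite limits. The bound $m_0$ is not explicit, so we
make no claim about the charges $1$ and $2$ studied in Ref.~\cite{jeng},
whose experiment also operated at weak saturation. The value of $s_c$
refers to the parabolic spectrum. The second inequality in (ii) is a
sufficient condition, and we do not claim that instability returns
beyond it. Spectral stability also does not exclude a slow nonlinear
loss by radiation, of the kind discussed for coherent vortices in
Ref.~\cite{cuccagna}.

In conclusion, we have proved that partial incoherence eliminates every
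exponentially growing linear mode of suitable ring vortex solitons of
arbitrarily large charge, in a uniform medium with a local and purely
self-focusing response. For the family constructed here, stability sets
in at $\Delta l/m=[3(1+\gamma)/(5-3\gamma)]^{1/2}$ as $m\to\infty$. In
the limit of strong saturation, the spread of the angular momentum has
to exceed its mean.

\end{document}
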